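\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Om}{\Omega}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}

\begin{document}
\title[Sharp Hessian integrability for degenerate Monge--Amp\`ere equations]{Sharp Global Hessian Integrability for Degenerate Monge--Amp\`ere Equations in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

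\begin{abstract}
Let $u$ be a nonzero convex solution of $\det D^2u=M(-u)^p$, $p>n-2$, which vanishes on the boundary of a bounded convex domain in $\R^n$. We prove that $u\in W^{2,1+\e}$ for all $\e<\e_*$, where $\e_*=(p-n+2)/(2n-p-2)$ if $p<3n/2-2$ and $\e_*=1$ otherwise. This range is optimal for all $n$ and $p$, and it answers a question of N.~Q.~Le. At the endpoint, the Hessian lies in weak $L^{1+\e_*}$, except for a necessary logarithmic loss when $p=3n/2-2$. We obtain the corresponding results for all elementary symmetric polynomials of the Hessian, and we show that the cube attains each of our bounds up to a constant. The main step is an affine invariant comparison between the Hessians at two points where the gradients have the same direction.
\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

This paper determines how integrable the Hessian of a solution to a degenerate Monge--Amp\`ere equation must be when nothing beyond convexity is assumed about the domain. Throughout, $\Om\subset\R^n$ ($n\ge2$) is a bounded convex domain, $M>0$, and $u\in C(\overline\Om)\cap C^\infty(\Om)$ is a nonzero convex solution of
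\begin{equation}\label{MA}
 \det D^2u=M(-u)^p\quad\text{in }\Om,\qquad u=0\quad\text{on }\p\Om.
\end{equation}
When $p=n$, this is the eigenvalue problem introduced by Lions \cite{Lions}. Existence and interior smoothness on general convex domains are due to Le; see \cite{Le18} and \cite[Proposition 6.36]{LeBook}.

\medskip
If $\Om$ is smooth and uniformly convex, the Hessian is continuous up to the boundary, by work of Hong--Huang--Wang \cite{HHW}, Savin \cite{Savin}, and Le--Savin \cite{LS}. Faces and corners destroy this regularity. Le \cite{LeLip} proved global Lipschitz and $W^{2,1}$ estimates on every bounded convex domain when $p>n-2$. For $p\le n-2$, the gradient is unbounded near a flat piece of the boundary; see \cite{LeLip} and Gu \cite{Gu}. We therefore assume $p>n-2$ and put
\[
 \beta=\frac{p-n+2}{n},\qquad
 \e_*=\begin{cases}
 \dfrac{\beta}{1-\beta}=\dfrac{p-n+2}{2n-p-2}&\text{if }\ n-2<p<\frac{3n}2-2,\\[8pt]
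 1&\text{if }\ p\ge\frac{3n}2-2.
 \end{cases}
\]

The closest earlier work is Le's recent paper \cite{Le26}. Its main theorem gives $D^2u\in L^{1+\e}(\Om)$ for $\e<\min\{\beta,1\}$, and $D^2u\in L^{1+\beta,\infty}(\Om)$ if $\beta<1$. The larger range $\e<\e_*$ is obtained there in two special cases, planar domains and rectangular boxes, and it is shown to be optimal for boxes. The threshold for general domains when $n\ge3$ and $n-2<p<2n-2$ is left as a question in \cite[Remark 1.5]{Le26}.

\subsection{The main results}
We show that the threshold is $\e_*$ in every dimension, and we identify what happens at the threshold. Let $\rho$ be the inradius of $\Om$.

\begin{thm}[Sharp global Hessian estimates]\label{thm:main}
Let $p>n-2$ and let $u$ solve \eqref{MA}. For all $\tau\ge2$,
\begin{equation}\label{eq:weak}
 \big|\big\{\|D^2u\|>\tau\rho^{-2}\|u\|_{L^\infty(\Om)}\big\}\big|\le C(n,p)\,|\Om|\times
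 \begin{cases}
 \tau^{-1-\e_*}&\text{if }\ p\ne\frac{3n}2-2,\\[2pt]
 \tau^{-2}\log\tau&\text{if }\ p=\frac{3n}2-2.
 \end{cases}
\end{equation}
In particular, for every $0<\e<\e_*$,
\begin{equation}\label{eq:strong}
 \|D^2u\|_{L^{1+\e}(\Om)}\le C(n,p,\e)\,|\Om|^{\frac1{1+\e}}\rho^{-2}\|u\|_{L^\infty(\Om)}.
\end{equation}
\end{thm}

The endpoint estimate \eqref{eq:weak} goes beyond \cite{Le26} also for planar domains and for boxes. For eigenfunctions, the range $q<1+2/n$ of \cite[Corollary 1.2]{Le26} improves as follows.

\begin{cor}[Monge--Amp\`ere eigenfunctions]
Let $p=n$. If $n\le4$, then $u\in W^{2,q}(\Om)$ for all $q<2$, and $D^2u\in L^{2,\infty}(\Om)$ when $n\le3$. If $n\ge5$, then $D^2u\in L^{\frac n{n-2},\infty}(\Om)$.
\end{cor}

Theorem \ref{thm:main} is the case $k=1$ of a result on the elementary symmetric polynomials $\sigma_k$ of the eigenvalues of $D^2u$. For $1\le k\le n-1$, define
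\[
 \beta_k=\frac{p-n+2k}{n-k+1},\qquad
 q_k=\begin{cases}\frac{k}{k-\beta_k}&\text{if }\beta_k<\frac k{k+1},\\[3pt] 1+\frac1k&\text{if }\beta_k\ge\frac k{k+1},\end{cases}
 \qquad
 \Psi_k(\tau)=\begin{cases}\tau^{-q_k}&\text{if }\beta_k\ne\frac k{k+1},\\[3pt]\tau^{-q_k}\log\tau&\text{if }\beta_k=\frac k{k+1}.\end{cases}
\]
Then $\beta_k>0$, $q_k>1$, $\beta_1=\beta$, and $q_1=1+\e_*$.

\begin{thm}[Symmetric polynomials of the Hessian]\label{thm:sigma}
Let $p>n-2$, $1\le k\le n-1$, and let $u$ solve \eqref{MA}. For all $\tau\ge2$,
\[
 \big|\big\{\sigma_k(D^2u)>\tau\big(\rho^{-2}\|u\|_{L^\infty(\Om)}\big)^k\big\}\big|\le C(n,p)\,|\Om|\,\Psi_k(\tau).
\]
In particular, $\sigma_k(D^2u)\in L^q(\Om)$ for all $1\le q<q_k$.
\end{thm}

The previous range was $q<\min\{\beta,1\}+1/k$, under the additional assumption $\beta>1-1/k$; see \cite[Proposition 3.11]{Le26}. For example, when $n=p=3$ and $k=2$, the exponent $7/6$ is replaced by $3/2$.

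Our last theorem says that none of these bounds can be improved by more than a constant factor.

\begin{thm}[The cube is extremal]\label{thm:cube}
Let $p>n-2$, $1\le k\le n-1$, and let $u$ solve \eqref{MA} in $\Om=(0,2)^n$ with $\|u\|_{L^\infty(\Om)}=1$. Then
\[
 |\{\sigma_k(D^2u)>\tau\}|\ge c(n,p)\,\Psi_k(\tau)\qquad\text{for all }\ \tau\ge C(n,p).
\]
Hence $\sigma_k(D^2u)\notin L^{q_k}(\Om)$, and $\sigma_k(D^2u)\notin L^{q_k,\infty}(\Om)$ if $\beta_k=\frac k{k+1}$.
\end{thm}

\subsection{Ideas of the proofs}
Normalize $\min u=-1$. As in \cite{Le26}, we label a point by its level $t=-u$ and by the direction $\nu$ of its gradient. Let $H(t,\nu)$ be the Hessian at that point. Our central estimate is the matrix inequality
\begin{equation}\label{eq:intro}
 t\,H(t,\nu)\le C(n,p)\,s\,H(s,\nu)\qquad\text{for }\ 0<t\le s\le 1/2.
\end{equation}
In the plane, its tangential component is the propagation estimate of \cite[Lemma 5.6 and Remark 5.7]{Le26}. That proof uses a linear equation for the radius of curvature, which is special to two dimensions. We instead apply Pogorelov's method in a normalized section that touches $\p\Om$. The necessary gradient bound comes from the barrier of \cite{LeLip}, used with tilted hyperplanes.

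The normal second derivative can be large because such sections are thin and slanted. We write the slant at level $t$ as a sum of increments created at the levels $s=2^jt$. By \eqref{eq:intro}, the contribution of level $s$ to $\Delta u$ is at most $Cs^\beta/t$. A surface area bound for a Minkowski sum of two sublevel sets shows that the same contribution has integral at most $Cs^{\beta-1}$ over $\{u=-t\}$. These two bounds produce the exponent $\e_*$.

Normalized boundary sections, dyadic sums of their slants, and Pogorelov estimates in sections cut out by linear functions all appear in Savin's localization theorem \cite{Savin}, where the boundary data separate quadratically from their tangent plane. Here no such separation is available and the sections may have any shape, so we compare them with one another rather than with a model.

\medskip\noindent
{\bf Notation.} The constants $c,C>0$ depend only on $n$ and $p$ unless stated otherwise. We write $a\simeq b$ if $cb\le a\le Cb$, for numbers as well as for symmetric matrices. The distance to $\p U$ is $d_{\p U}$. For $\nu\in\Sph^{n-1}$,
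\[
 d_\nu(x)=\max_{y\in\overline\Om}\,y\cdot\nu-x\cdot\nu
\]
is the distance from $x\in\overline\Om$ to the supporting hyperplane with outer normal $\nu$. We fix
\[
 p_0=\min\{p,n-1\}\in(n-2,n),\qquad \vartheta=p_0/n\in(0,1).
\]

Section \ref{sec:prelim} collects the basic estimates, and Section \ref{sec:compare} proves \eqref{eq:intro}. Theorems \ref{thm:main} and \ref{thm:sigma} are proved in Section \ref{sec:int}, and Theorem \ref{thm:cube} in Section \ref{sec:cube}.

\section{Normalization and level set geometry}\label{sec:prelim}

We work under the normalization
\begin{equation}\label{norm}
\begin{gathered}
 \det D^2u=m(-u)^p\ \text{ in }\Om,\qquad u=0\ \text{ on }\p\Om,\qquad\min u=-1,\\
 \Om\text{ contains a unit ball},\qquad \diam\Om\le2n.
\end{gathered}
\end{equation}
The general case is reduced to this one at the end of Section \ref{sec:int}.

\subsection{A barrier and the gradient bounds}
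The next two lemmas are essentially contained in \cite{LeLip}. We prove them in the form that we need.

\begin{lem}\label{lem:barrier}
Let $U$ be a convex domain with $\diam U\le2n$. Let $\mu$ be an affine function with $1/2\le|D\mu|\le2$ and $0<\mu\le2n+1$ in $U$. If $w\in C(\overline U)\cap C^2(U)$ is convex, vanishes on $\p U$, and satisfies $\det D^2w\le\kappa\mu^{p_0}$, then $|w|\le C\kappa^{1/n}\mu$.
\end{lem}
\begin{proof}
Choose Euclidean coordinates $(y',y_n)$ in which $\mu=|D\mu|y_n$ and $|y'|\le2n$ in $U$. Let $\alpha=(p_0+2)/n>1$ and $\Phi=y_n^\alpha(|y'|^2+C_1)-C_2y_n$. Then $D^2_{y'}\Phi=2y_n^\alpha I$ and
\[
 \det D^2\Phi=2^{n-1}y_n^{p_0}\big[\alpha(\alpha-1)(|y'|^2+C_1)-2\alpha^2|y'|^2\big].
\]
For $C_1$ large, $\Phi$ is convex in $U$ and $\det D^2\Phi\ge\mu^{p_0}$. For $C_2$ large, $\Phi\le0$ in $\overline U$. By the comparison principle, $w\ge\kappa^{1/n}\Phi\ge-C_2\kappa^{1/n}y_n$.
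\end{proof}

\begin{lem}\label{lem:lip}
Assume \eqref{norm}. Then $m\simeq1$, and there is $L=L(n,p)$ such that $|u|\le Ld_\nu$ for all $\nu$ and $|Du|\le L$. Moreover, $|Du|\ge1/(4n)$ on $\{|u|\le1/2\}$.
\end{lem}
\begin{proof}
By convexity, $u\le-1/2$ on a ball of radius $1/2$ in $\Om$. On the concentric ball of radius $1/4$ we have $|Du|\le|u|/d_{\p\Om}\le4$. Computing the volume of its gradient image gives $m\le C$.

For $0<\delta<1$, let $L_\delta=\sup_\Om|u|/(d_\nu+\delta)$, so that $(2n+1)^{-1}\le L_\delta<\infty$. Since $|u|\le1$, we have $\det D^2u\le mL_\delta^{p_0}(d_\nu+\delta)^{p_0}$. Lemma \ref{lem:barrier} gives $L_\delta^{1-\vartheta}\le Cm^{1/n}$. Hence $m\ge c$ and $L_\delta\le L$. Letting $\delta\to0$ gives $|u|\le Ld_\nu$ for all $\nu$, and so $|Du|\le|u|/d_{\p\Om}\le L$. The last assertion follows from the convexity inequality $|Du|\ge(1-|u|)/\diam\Om$.
\end{proof}

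\subsection{A weighted Hessian estimate}
We use the following variant of Pogorelov's estimate \cite{Pog}. For $\Lambda=0$, compare \cite[Proposition 2.1]{Le26}. It will be important that no upper bound on $\Lambda$ is required.

\begin{lem}\label{lem:pog}
Let $U$ be a bounded convex domain, $m_0>0$, and let $\Lambda$ be affine and nonnegative in $U$. Let $w\in C(\overline U)\cap C^\infty(U)$ be convex, negative in $U$, and zero on $\p U$. Suppose that in $U$,
\[
 \det D^2w=m_0(\Lambda-w)^p,\qquad|Dw|\le L_0,\qquad|w||D\Lambda|\le L_0\Lambda.
\]
Then $|w|D^2w\le C(n,p,L_0)I$.
\end{lem}
\begin{proof}
Subscripts denote derivatives, and $e_1$ is an arbitrary unit vector. Put $\phi=\Lambda-w$ and $\psi=\log m_0+p\log\phi$. Then $|w|\le\phi$ and $|w||D\phi|\le L_0\phi$, so
\begin{equation}\label{psi}
 |w_1|\le L_0,\qquad|w||\psi_1|\le pL_0,\qquad-w^2\psi_{11}\le p|w|w_{11}+pL_0^2.
\end{equation}
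For small $\delta>0$, let $\eta=-w-\delta$. The function $W=\log\eta+\log w_{11}+w_1^2/2$ attains its maximum over $\{\eta>0\}$ at an interior point. After a unimodular linear change of variables which fixes $e_1$, we may assume that $D^2w$ is diagonal at this point. Such a change does not affect $W$ or \eqref{psi}.

At the maximum point, $W_i=0$ gives $w_i/\eta=w_{11i}/w_{11}$ for $i\ge2$. Differentiating $\log\det D^2w=\psi$ gives
\[
 \sum_i\frac{w_{1ii}}{w_{ii}}=\psi_1,\qquad
 \sum_i\frac{w_{11ii}}{w_{ii}}=\psi_{11}+\sum_{i,j}\frac{w_{1ij}^2}{w_{ii}w_{jj}}.
\]
Therefore
\begin{align*}
 0\ge\sum_i\frac{W_{ii}}{w_{ii}}
 &=\sum_i\frac1{w_{ii}}\Big(-\frac{w_{ii}}\eta-\frac{w_i^2}{\eta^2}+\frac{w_{11ii}}{w_{11}}-\frac{w_{11i}^2}{w_{11}^2}+w_{1i}^2+w_1w_{1ii}\Big)\\
 &=-\frac n\eta-\frac{w_1^2}{\eta^2w_{11}}+\frac{\psi_{11}}{w_{11}}+w_{11}+w_1\psi_1+\frac1{w_{11}}\sum_{i,j\ge2}\frac{w_{1ij}^2}{w_{ii}w_{jj}}.
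\end{align*}
Drop the last sum, multiply by $\eta^2w_{11}$, and use \eqref{psi} together with $\eta\le|w|$. We obtain
\[
 (\eta w_{11})^2\le(n+p+pL_0^2)\,\eta w_{11}+(1+p)L_0^2.
\]
Thus $W\le C(n,p,L_0)$ in $\{\eta>0\}$. Now let $\delta\to0$.
\end{proof}

Taking $w=u$ and $\Lambda=0$, we get
\begin{equation}\label{pogo}
 |u|D^2u\le CI\qquad\text{in }\Om.
\end{equation}

\subsection{Level sets and their normals}
For $0<t\le1/2$, let $K_t=\{u\le-t\}$ and $\Sigma_t=\p K_t$. The hypersurface $\Sigma_t$ is smooth and has positive principal curvatures. Let $X(t,\nu)$ be its unique point with outer normal $\nu$; this point minimizes $d_\nu$ over $K_t$. Set
\[
 g(t,\nu)=|Du(X(t,\nu))|\simeq1,\qquad H(t,\nu)=D^2u(X(t,\nu)),\qquad r_t=d_\nu(X(t,\nu)).
\]
We often omit $\nu$, and we regard functions of $\nu$ as functions on $\Sigma_t$. We have
\begin{equation}\label{rt}
 t/L\le r_t\le2nt,\qquad r_t\le(t/s)\,r_s\quad\text{for }\ t\le s\le 1/2.
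\end{equation}
The lower bound comes from Lemma \ref{lem:lip}. For the other two, take $x_0\in\p\Om$ with $d_\nu(x_0)=0$, and let $x_*$ be the minimum point of $u$. By convexity, $K_t$ contains $(1-t)x_0+tx_*$ and $(1-\frac ts)x_0+\frac tsX(s,\nu)$.

Let $A(t,\nu)$ be the restriction of the quadratic form $H(t,\nu)$ to $\nu^\perp$, and define
\[
 \lambda(t,\nu)=\big(H(t,\nu)^{-1}\nu\cdot\nu\big)^{-1},\qquad Z(t,\nu)=\lambda(t,\nu)H(t,\nu)^{-1}\nu.
\]
Then $Z\cdot\nu=1$ and $HZ=\lambda\nu$. Consequently,
\begin{equation}\label{schur}
 H(Z+\zeta)\cdot(Z+\zeta)=\lambda+A\zeta\cdot\zeta\quad\text{for }\zeta\in\nu^\perp,\qquad\lambda\det A=\det H=mt^p.
\end{equation}
The vector $Z$ is the slant mentioned in the introduction.

The principal radii of curvature of $\Sigma_t$ are the eigenvalues of $\cR(t,\nu)=g(t,\nu)A(t,\nu)^{-1}$. We recall two facts from \cite[Section 2.5]{Sch}. The area element of $\Sigma_t$ is $\det\cR(t,\nu)\,d\nu$, and the matrices of radii of curvature add when convex bodies are added. The body $\overline B_1+K_t+K_s$ has diameter at most $4n+2$, and hence bounded surface area. This means that
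\begin{equation}\label{area}
 \int_{\Sph^{n-1}}\det\big(I+\cR(t,\nu)+\cR(s,\nu)\big)\,d\nu\le C\qquad\text{for }\ 0<t,s\le1/2.
\end{equation}

\section{Comparison of the Hessians on two levels}\label{sec:compare}

In this section we prove \eqref{eq:intro}, together with a bound for $\lambda$.

\begin{prop}[Hessian comparison]\label{prop:compare}
Assume \eqref{norm}. For $\nu\in\Sph^{n-1}$, $0<t\le s\le1/2$, and $1\le k\le n-1$,
\begin{align}
 H(t,\nu)&\le C\,\frac st\,H(s,\nu),\label{compare}\\
 \lambda(s,\nu)^{n-k+1}\sigma_{k-1}(A(s,\nu))&\le Cs^{p-2n+2k}.\label{lambda}
\end{align}
In particular, $\lambda(s,\nu)\le Cs^{\beta-1}$.
\end{prop}

Here $\sigma_0=1$. Geometrically, \eqref{compare} implies $\cR(t,\nu)\ge c(t/s)\cR(s,\nu)$, so that $c(t/s)K_s$ is a Minkowski summand of $K_t$.

\subsection{The section that touches the boundary}
Fix $\nu$ and $0<s\le1/2$, and set
\begin{equation}\label{section}
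 b=g(s,\nu),\qquad v=u+b\,d_\nu,\qquad S=\{x\in\Om:v(x)<0\},\qquad R=\sup_Sd_\nu.
\end{equation}
The gradient of $v$ vanishes at $X(s,\nu)$. Moreover, $v\ge0$ on $\p\Om$, with equality where $d_\nu=0$. By strict convexity in $\Om$,
\[
 h:=-\min v=s-br_s>0.
\]
Thus $S$ is a convex domain and $v=0$ on $\p S$. Joining $X(s,\nu)$ to a zero of $d_\nu$ by a segment, we see that
\begin{equation}\label{touch}
 \overline\Om\cap\{d_\nu=0\}\subset\overline S.
\end{equation}
By John's lemma there is an affine map $T$, with linear part $T_0$, such that $B_1\subset U:=T(S)\subset B_n$. On $U$, define
\begin{equation}\label{rescale}
 w=h^{-1}\,v\circ T^{-1},\qquad\ell=R^{-1}\,d_\nu\circ T^{-1}.
\end{equation}
Then $\min w=-1$ and $w=0$ on $\p U$. The affine function $\ell$ maps $U$ onto $(0,1)$, so
\begin{equation}\label{ell}
 \frac1{2n}\le|D\ell|\le\frac12,\qquad d_{\p U}\le\frac{\ell}{|D\ell|}\le2n\ell.
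\end{equation}

\begin{lem}\label{lem:section}
We have $R\simeq s$, and in $U$,
\begin{equation}\label{decay}
 \det D^2w\simeq\ell^p,\qquad|w|\le C\,d_{\p U}^{\,1-\vartheta}\,\ell^\vartheta\le C\ell.
\end{equation}
\end{lem}
\begin{proof}
In $S$ we have $bd_\nu<|u|\le Ld_\nu$, and $b\simeq1$. Hence $\det D^2w\simeq\kappa\ell^p$, where $\kappa=h^{-n}(\det T_0)^{-2}R^p$. In $B_{1/2}$ we have $\ell\ge1/(4n)$ and $|Dw|\le2$, so the volume of $Dw(B_{1/2})$ gives $\kappa\le C$. The comparison principle gives $w\ge C\kappa^{1/n}(|y|^2-n^2)$, and so $\kappa\ge c$. This proves the first assertion in \eqref{decay}.

Fix $y\in U$. Let $\mu_0\ge0$ be the affine function on $U$ which measures the distance to a supporting hyperplane at a point of $\p U$ nearest to $y$. Thus $\mu_0(y)=d_{\p U}(y)$. Put
\[
 \mu=\mu_0+\delta\ell,\qquad\text{where}\quad\delta=\frac{d_{\p U}(y)}{2n\ell(y)}\le1.
\]
By \eqref{ell}, $\mu$ satisfies the hypotheses of Lemma \ref{lem:barrier}. Also, $\det D^2w\le C\ell^{p_0}\le C\delta^{-p_0}\mu^{p_0}$. Therefore
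\[
 |w(y)|\le C\delta^{-\vartheta}\mu(y)\le C\delta^{-\vartheta}d_{\p U}(y)\le C\,d_{\p U}(y)^{1-\vartheta}\ell(y)^\vartheta.
\]
With \eqref{ell}, this completes the proof of \eqref{decay}. At the minimum point of $w$, \eqref{decay} reads $1\le Cr_s/R$. Since $r_s\le R$, we conclude from \eqref{rt} that $R\simeq r_s\simeq s$.
\end{proof}

\subsection{Second derivatives in the section}
The gradient of $w$ need not be controlled in all of $U$. We therefore pass to a smaller section, which still contains the points $X(t,\nu)$ for all $t\le s$.

\begin{lem}\label{lem:hess}
For $0<t\le s$,
\[
 H(t,\nu)\le C\,\frac st\,h\,T_0^TT_0,\qquad H(s,\nu)\simeq h\,T_0^TT_0,\qquad\lambda(s,\nu)\simeq\frac h{s^2}.
\]
\end{lem}
\begin{proof}
Let $w^*=w+\ell/2$ and $U^*=\{y\in U:w^*(y)<0\}$. Since $w^*\ge0$ on $\p U$, we have $w^*=0$ on $\p U^*$. In $U^*$, \eqref{decay} gives $\ell/2<|w|\le Cd_{\p U}^{1-\vartheta}\ell^\vartheta$. As $\vartheta<1$, this forces $\ell\le Cd_{\p U}$. By convexity,
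\[
 |Dw|\le\frac{|w|}{d_{\p U}}\le\frac{C\ell}{d_{\p U}}\le C\qquad\text{in }U^*.
\]
Hence $|Dw^*|\le C$ in $U^*$. Next,
\[
 -h^{-1}u\circ T^{-1}=\Lambda-w^*,\qquad\text{where}\quad\Lambda=\Big(\frac{bR}h+\frac12\Big)\ell.
\]
So $\det D^2w^*$ is a constant multiple of $(\Lambda-w^*)^p$. In $U^*$ we have $|w^*|\le|w|\le C\ell$, and thus $|w^*||D\Lambda|\le C\Lambda$. Lemma \ref{lem:pog} now yields
\begin{equation}\label{pogU}
 |w^*|D^2w\le CI\qquad\text{in }U^*.
\end{equation}

Let $y_t=T(X(t,\nu))$. By \eqref{rt},
\[
 v(X(t,\nu))=-t+br_t\le\frac{r_t}{r_s}(-s+br_s)=-h\,\frac{r_t}{r_s}\le-h\,\frac{r_t}R.
\]
Thus $y_t\in U$ and $w(y_t)\le-\ell(y_t)$. It follows that $w^*(y_t)\le-r_t/(2R)\le-ct/s$, and \eqref{pogU} gives $D^2w(y_t)\le C(s/t)I$. At $y_s$ we also have $\det D^2w\ge c$, by \eqref{decay} and $\ell(y_s)\simeq1$. Hence $D^2w(y_s)\simeq I$. The first two assertions follow from $H(t,\nu)=h\,T_0^TD^2w(y_t)T_0$.

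Finally, $T_0^{-T}\nu=-R\,D\ell$. Therefore $H(s,\nu)^{-1}\nu\cdot\nu\simeq h^{-1}R^2|D\ell|^2\simeq s^2/h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
The estimate \eqref{compare} is immediate from Lemma \ref{lem:hess}.

Since $T^{-1}(B_1)\subset\Om$, we have $T_0^TT_0\ge cI$. Hence $H(s,\nu)\ge chI\ge cs^2\lambda I$, where $\lambda=\lambda(s,\nu)$. Let $a_1\ge\dots\ge a_{n-1}$ be the eigenvalues of $A(s,\nu)$. By \eqref{schur},
\[
 ms^p=\lambda\,a_1\cdots a_{n-1}\ge c\lambda\,(s^2\lambda)^{n-k}a_1\cdots a_{k-1}\ge c\,s^{2(n-k)}\lambda^{n-k+1}\sigma_{k-1}(A(s,\nu)).
\]
This is \eqref{lambda}. For $k=1$, it says that $\lambda^n\le Cs^{p-2n+2}=Cs^{n(\beta-1)}$.
\end{proof}

\section{Higher integrability and endpoint estimates}\label{sec:int}

In this section we prove Theorems \ref{thm:main} and \ref{thm:sigma}. Assume \eqref{norm}, fix $1\le k\le n-1$, and write $N=n-k+1$ and $\sigma=\sigma_k(D^2u)$.

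\subsection{Relative curvature of two level sets}
Let $a_1,\dots,a_{n-1}$ be the eigenvalues of $A(t,\nu)$. Denote by $\sigma_{k-1}(a|i)$ the $(k-1)$-th symmetric polynomial of these numbers with $a_i$ omitted. Let $P(t,\nu)$ be the positive matrix on $\nu^\perp$ with the same eigenvectors as $A(t,\nu)$ and with eigenvalues $a_i\sigma_{k-1}(a|i)$. In other words, $P$ is the product of $A$ and its $(k-1)$-th Newton tensor; for $k=1$ it is $A$ itself. Define
\[
 Y(t,s,\nu)=\tr\big(P(t,\nu)A(s,\nu)^{-1}\big).
\]
Counting monomials shows that
\begin{equation}\label{traces}
 \tr P(t)=k\,\sigma_k(A(t)),\qquad Y(t,t)=(n-k)\,\sigma_{k-1}(A(t)).
\end{equation}

\begin{lem}\label{lem:Y}
For $0<t\le s\le1/2$,
\[
 Y(t,s,\nu)\le C\,\frac st\,\sigma_{k-1}(A(t,\nu)),\qquad\int_{\Sigma_t}Y(t,s,\cdot)\,d\cH^{n-1}\le C.
\]
\end{lem}
\begin{proof}
By \eqref{compare}, $A(s)^{-1}\le C(s/t)A(t)^{-1}$. The first bound then follows from \eqref{traces}.

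Let $\varrho_i=g(t,\nu)/a_i$ be the eigenvalues of $\cR(t)$. Summing over subsets $\mathcal I\subset\{1,\dots,n-1\}$, we have
\[
 a_i\sigma_{k-1}(a|i)\det\cR(t)=g(t,\nu)^k\sum_{|\mathcal I|=k,\ i\in\mathcal I}\ \prod_{l\notin\mathcal I}\varrho_l\le C\prod_{l\ne i}(1+\varrho_l).
\]
That is, $P(t)\det\cR(t)\le C\cof(I+\cR(t))$. For positive definite matrices $E$ and $F$ we have $\tr((\cof E)F)\le\det(E+F)$, because $\tr G\le\det(I+G)$ for $G=E^{-1/2}FE^{-1/2}$. Since $A(s)^{-1}\le C\cR(s)$, we get
\[
 Y(t,s,\nu)\det\cR(t,\nu)\le C\det\big(I+\cR(t,\nu)+\cR(s,\nu)\big).
\]
Integrate in $\nu$ and apply \eqref{area}.
\end{proof}

\subsection{A dyadic decomposition of the Hessian}
Fix $0<t\le1/2$. Let $s_j=2^jt$ for $0\le j\le J$, where $1/4<s_J\le1/2$. Define the following functions on $\Sigma_t$:
\[
 \lambda_j=\lambda(s_{j+1},\nu)\quad(j<J),\qquad\lambda_J=1,\qquad Y_j=Y(t,s_j,\nu),\qquad F_j=\lambda_jY_j.
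\]

\begin{lem}\label{lem:decomp}
On $\Sigma_t$, we have $\sigma^{1/2}\le C\sum_{j=0}^JF_j^{1/2}$.
\end{lem}
\begin{proof}
Put $\zeta=\nu-Z(t)\in\nu^\perp$. In an orthonormal basis made of $\nu$ and eigenvectors of $A(t)$, the entries of $H(t)$ which involve $\nu$ are
\[
 H_{i\nu}=a_i\zeta_i,\qquad H_{\nu\nu}=\lambda(t)+\sum_ia_i\zeta_i^2.
\]
So the principal minor indexed by $\mathcal I\cup\{\nu\}$ equals $\big(\prod_{i\in\mathcal I}a_i\big)\big(\lambda(t)+\sum_{i\notin\mathcal I}a_i\zeta_i^2\big)$. Adding all principal minors of order $k$ gives
\begin{equation}\label{split}
 \sigma=\sigma_k(A(t))+\lambda(t)\,\sigma_{k-1}(A(t))+P(t)\zeta\cdot\zeta.
\end{equation}

Write $\zeta=\sum_{j=0}^J\zeta_j$, where $\zeta_j=Z(s_{j+1})-Z(s_j)$ for $j<J$ and $\zeta_J=\nu-Z(s_J)$. Each $\zeta_j$ lies in $\nu^\perp$. We claim that
\begin{equation}\label{increment}
 \lambda(s_j)+A(s_j)\zeta_j\cdot\zeta_j\le C\lambda_j.
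\end{equation}
For $j<J$, the left side is $H(s_j)Z(s_{j+1})\cdot Z(s_{j+1})$, by \eqref{schur}. By \eqref{compare}, this is at most
\[
 CH(s_{j+1})Z(s_{j+1})\cdot Z(s_{j+1})=C\lambda_j.
\]
For $j=J$, the left side is $H(s_J)\nu\cdot\nu$, which is bounded by \eqref{pogo}. This proves \eqref{increment}.

The largest eigenvalue of $A(s_j)^{-1/2}P(t)A(s_j)^{-1/2}$ does not exceed its trace $Y_j$. Hence
\[
 P(t)\zeta_j\cdot\zeta_j\le Y_j\,A(s_j)\zeta_j\cdot\zeta_j\le CF_j.
\]
The triangle inequality for the norm defined by $P(t)$ now gives $(P(t)\zeta\cdot\zeta)^{1/2}\le C\sum_jF_j^{1/2}$.

It remains to bound the first two terms of \eqref{split}. By \eqref{traces} and \eqref{increment} with $j=0$, the second term is at most $CF_0$. By \eqref{pogo}, $A(s_J)^{-1}\ge cI$. So \eqref{traces} shows that the first term is at most $CY_J=CF_J$.
\end{proof}

For $q>1$, let $q'=q/(q-1)$ and
\[
 \gamma(q)=\theta\beta_k+(1-\theta)\beta,\qquad\text{where}\quad\theta=\min\{1,N/q'\}.
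\]
Note that $\gamma(q)=\beta_k$ if $k=1$ or if $q'\le N$.

\begin{lem}\label{lem:F}
For $0\le j\le J$ and $q>1$,
\begin{equation}\label{Fbounds}
 F_j\le Ct^{-k}s_j^{\beta_k},\qquad\int_{\Sigma_t}F_j^q\,d\cH^{n-1}\le C(n,p,q)\,t^{-k(q-1)}s_j^{q\gamma(q)-1}.
\end{equation}
\end{lem}
\begin{proof}
We first check that
\begin{equation}\label{three}
 Y_j\le Ct^{-k}s_j,\qquad\lambda_j\le Cs_j^{\beta-1},\qquad\lambda_j^NY_j\le Ct^{-k}s_j^{N(\beta_k-1)+1}.
\end{equation}
The first bound follows from Lemma \ref{lem:Y} and \eqref{pogo}. If $j=J$, then $s_j\simeq1$ and $\lambda_j=1$, so there is nothing more to prove. If $j<J$, the second bound is part of Proposition \ref{prop:compare}. Also, Lemma \ref{lem:Y} and \eqref{compare} give
\[
 Y_j\le C(s_j/t)^k\sigma_{k-1}(A(s_{j+1})).
\]
The third bound now follows from \eqref{lambda} and the identity $p-2n+3k=N(\beta_k-1)+1$.

For $1\le a\le N$, take a geometric mean of the first and third bounds in \eqref{three}. For $a>N$, multiply the third bound by a power of the second. Up to a constant depending also on $a$, we obtain
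\[
 \lambda_j^aY_j\le Ct^{-k}s_j\times
 \begin{cases}
 s_j^{a(\beta_k-1)}&\text{if }1\le a\le N,\\[2pt]
 s_j^{N(\beta_k-1)+(a-N)(\beta-1)}&\text{if }a>N.
 \end{cases}
\]
The choice $a=1$ gives the pointwise bound in \eqref{Fbounds}. The choice $a=q'$ gives $\lambda_j^{q'}Y_j\le Ct^{-k}s_j^{q'(\gamma(q)-1)+1}$. Since $F_j^q=(\lambda_j^{q'}Y_j)^{q-1}Y_j$, the integral bound follows from Lemma \ref{lem:Y}.
\end{proof}

\subsection{The distribution function}
\begin{proof}[Proof of Theorem \ref{thm:sigma}]
Assume first \eqref{norm}. We show that $|\{\sigma>\tau\}|\le C\Psi_k(\tau)$, and we may suppose that $\tau$ is large. By \eqref{pogo},
\[
 \{\sigma>\tau\}\subset\{|u|<t_\tau\},\qquad\text{where}\quad t_\tau=C\tau^{-1/k}\le1/2.
\]
The coarea formula and Lemma \ref{lem:lip} give
\begin{equation}\label{coarea}
 |\{\sigma>\tau\}|\le C\int_0^{t_\tau}\omega(t)\,dt,\qquad\text{where}\quad\omega(t)=\cH^{n-1}\big(\Sigma_t\cap\{\sigma>\tau\}\big).
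\end{equation}
We will use that, since $p>n-2$,
\begin{equation}\label{kge2}
 N\beta_k=p-n+2k>2k-2\ge k\qquad\text{if }k\ge2.
\end{equation}

\medskip\noindent
\emph{Case 1: $\beta_k>k/(k+1)$.} Here $q_k'=k+1$. If $k=1$ or $k+1\le N$, then $\gamma(q_k)=\beta_k$. Otherwise $\gamma(q_k)\ge N\beta_k/(k+1)$ and \eqref{kge2} applies. In both situations $q_k\gamma(q_k)>1$. By continuity, we can fix $q\in(1,q_k)$, depending only on $n,p,k$, with $q\gamma(q)>1$.

Lemmas \ref{lem:decomp} and \ref{lem:F} and Minkowski's inequality in $L^{2q}(\Sigma_t)$ give
\[
 \int_{\Sigma_t}\sigma^q\,d\cH^{n-1}\le Ct^{-k(q-1)}\Big(\sum_{j=0}^Js_j^{\frac{q\gamma(q)-1}{2q}}\Big)^{2q}\le Ct^{-k(q-1)}.
\]
Thus $\omega(t)\le C\tau^{-q}t^{-k(q-1)}$. Since $k(q-1)<1$, we deduce from \eqref{coarea} that
\[
 |\{\sigma>\tau\}|\le C\tau^{-q}\,t_\tau^{1-k(q-1)}=C\tau^{-1-1/k}.
\]

\medskip\noindent
\emph{Case 2: $\beta_k\le k/(k+1)$.} Now $q_k=k/(k-\beta_k)$, $q_k'=k/\beta_k$, and $q_k\beta_k\le1$. If $k\ge2$, then $q_k'<N$ by \eqref{kge2}. So for every $k$ we can fix $q\in(1,q_k)$ with $\gamma(q)=\beta_k$. Note that $q\beta_k<1$.

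Given $t$, define $\xi>0$ by $t^{-k}\xi^{\beta_k}=c_0\tau$. By the pointwise bound in \eqref{Fbounds},
\[
 \sum_{s_j\le\xi}F_j^{1/2}\le C(c_0\tau)^{1/2}.
\]
If $c_0=c_0(n,p)$ is small, Lemma \ref{lem:decomp} then shows that $\sum_{s_j>\xi}F_j^{1/2}\ge c\tau^{1/2}$ on $\Sigma_t\cap\{\sigma>\tau\}$. Chebyshev's and Minkowski's inequalities and \eqref{Fbounds} yield
\begin{equation}\label{omega}
 \omega(t)\le C\tau^{-q}t^{-k(q-1)}\Big(\sum_{s_j>\xi}s_j^{\frac{q\beta_k-1}{2q}}\Big)^{2q}\le C\tau^{-q}t^{-k(q-1)}\max\{t,\xi\}^{q\beta_k-1}.
\end{equation}

Let $\delta=\tau^{-1/(k-\beta_k)}$, so that $\delta^k=\tau^{-q_k}$ and $\delta\le t_\tau$. For $t\le\delta$, replace the maximum in \eqref{omega} by $t$. Since $q(k-\beta_k)<k$,
\[
 \int_0^\delta\omega(t)\,dt\le C\tau^{-q}\int_0^\delta t^{k-q(k-\beta_k)-1}\,dt=C\delta^k.
\]
For $t>\delta$, replace the maximum by $\xi$. This gives $\omega(t)\le Ct^k/\xi=C\tau^{-1/\beta_k}t^{k-k/\beta_k}$. If $\beta_k<k/(k+1)$, the exponent of $t$ is less than $-1$, and
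\[
 \int_\delta^{t_\tau}\omega(t)\,dt\le C\tau^{-1/\beta_k}\delta^{k+1-k/\beta_k}=C\delta^k.
\]
If $\beta_k=k/(k+1)$, the exponent equals $-1$ and $1/\beta_k=q_k$. The same integral is then at most $C\tau^{-q_k}\log\tau$. In view of \eqref{coarea}, the normalized estimate is proved.

\medskip\noindent
\emph{General domains.} By John's lemma, $\Om=x_0+G\widetilde\Om$ for an invertible matrix $G$ and a domain with $B_1\subset\widetilde\Om\subset B_n$. The function $\tilde u(y)=u(x_0+Gy)/\|u\|_{L^\infty(\Om)}$ satisfies \eqref{norm}. The ellipsoid $x_0+GB_n$ contains a ball of radius $\rho$, so the operator norm of $G^{-1}$ is at most $n/\rho$. By the min-max principle, each eigenvalue of $D^2u$ is at most $n^2\rho^{-2}\|u\|_{L^\infty(\Om)}$ times the corresponding eigenvalue of $D^2\tilde u$. Since $|\det G|\le|\Om|/|B_1|$, the asserted bound follows from the one for $\tilde u$. The $L^q$ statement follows by integrating the distribution function.
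\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $k=1$ in Theorem \ref{thm:sigma}. We have $\|D^2u\|\le\Delta u$ and $q_1=1+\e_*$, and $\beta_1=1/2$ exactly when $p=3n/2-2$. This gives \eqref{eq:weak}, and \eqref{eq:strong} follows by integration.
\end{proof}

\section{Sharpness on the cube}\label{sec:cube}

In this section $\Om=(0,2)^n$ and $\min u=-1$, so \eqref{norm} holds. We keep the notation $\sigma=\sigma_k(D^2u)$ and write $x=(y,z)\in(0,2)^k\times(0,2)^{n-k}$.

For $k=1$, two separate obstructions to integrability, a face and the intersection of two faces, were found in \cite[Section 4]{Le26} by slicing. The next lemma interpolates between such obstructions, and this is what detects the logarithm.

\begin{lem}[Mass of a slice]\label{lem:slice}
For $z\in(0,2)^{n-k}$ and $0<t\le z_1$,
\[
 \int_{(0,t)^k}\sigma(y,z)\,dy\ge c\Big(\frac t{z_1}\Big)^{\beta_k}.
\]
\end{lem}
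\begin{proof}
Let $\Gamma=\{\omega\in\Sph^{k-1}:\omega_i\ge1/(2\sqrt k)\text{ for all }i\}$. Fix $\omega\in\Gamma$ and put $\nu=(-\omega,0)$, so that $d_\nu(y,z)=\omega\cdot y$. Let $s=c_1t/z_1$, where $c_1=c_1(n,p)\le1/2$ will be chosen in Step 2. We use the objects \eqref{section} and \eqref{rescale} associated with $(s,\nu)$.

\medskip\noindent
\emph{Step 1: a lower bound for $h$.} By \eqref{touch}, $\overline S$ contains the face $\{0\}\times[0,2]^{n-k}$. Hence
\begin{equation}\label{face}
 |T_0e_i|\le n\qquad\text{for }i>k.
\end{equation}
By Lemma \ref{lem:hess}, $H(s,\nu)e_i\cdot e_i\le Ch$ for $i>k$. Complete these $n-k$ vectors to an orthonormal basis of $\nu^\perp$. The other $k-1$ diagonal entries of $A(s,\nu)$ are at most $C/s$, by \eqref{pogo}. Hadamard's inequality, \eqref{schur}, and Lemma \ref{lem:hess} give
\[
 cs^p\le\lambda(s,\nu)\det A(s,\nu)\le C\,\frac h{s^2}\,h^{n-k}s^{1-k}.
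\]
Thus $h\ge cs^{1+\beta_k}$, and therefore $h/R\ge cs^{\beta_k}$.

\medskip\noindent
\emph{Step 2: the function $v$ near the face $\{z_1=0\}$.} Let $t'=t/(2\sqrt k)$ and
\[
 \Delta=\{y\in(0,\infty)^k:\omega\cdot y<t'\}\subset(0,t)^k.
\]
We claim that, for small $c_1$,
\begin{equation}\label{lid}
 v(y,z)\ge-\frac{h\,t'}{2R}\qquad\text{if }y\in\overline\Delta\text{ and }\omega\cdot y=t'.
\end{equation}
We may assume that $x=(y,z)\in S$. The point $x-z_1e_{k+1}$ lies on $\p\Om$, so \eqref{face} gives $d_{\p U}(Tx)\le nz_1$. On the other hand, $\ell(Tx)=t'/R\ge cz_1/c_1$. By \eqref{decay},
\[
 |w(Tx)|\le Cc_1^{1-\vartheta}\ell(Tx)\le\ell(Tx)/2
\]
if $c_1$ is small. This is \eqref{lid}.

\medskip\noindent
\emph{Step 3: the gradient image of the slice.} Let $b+\frac h{2R}<b'<b+\frac hR$, and consider $\varphi(y)=u(y,z)+b'\omega\cdot y$ on $\overline\Delta$. By \eqref{lid} and the boundary condition, $\varphi\ge0$ on $\p\Delta$.

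Write $X(s,\nu)=(\bar y,\bar z)$. At this point $u+b'd_\nu=-h+(b'-b)r_s<0$. For small $\theta>0$, we have $\theta\bar y\in\Delta$ and
\[
 (\theta\bar y,z)=\theta(\bar y,\bar z)+(1-\theta)(0,\tilde z)\qquad\text{for some }\tilde z\in(0,2)^{n-k}.
\]
By convexity, $\varphi(\theta\bar y)<0$. So $\varphi$ has an interior minimum in $\Delta$, and there $D_yu=-b'\omega$.

We have shown that, for each $\omega\in\Gamma$, the open set $D_yu((0,t)^k\times\{z\})\subset\R^k$ contains a segment of the ray through $-\omega$. This segment has length $h/(2R)\ge cs^{\beta_k}$, and its distance from the origin is at least $b\ge1/(4n)$. Integrating in polar coordinates (with $\Gamma=\{1\}$ if $k=1$), we find
\[
 \int_{(0,t)^k}\det D_y^2u(y,z)\,dy\ge cs^{\beta_k}.
\]
Since $\det D_y^2u$ is one of the nonnegative principal minors whose sum is $\sigma$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
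Let $\tau\ge3$. We first construct a set $E\subset\Om$ such that
\begin{equation}\label{E}
 |E|\ge c\Psi_k(\tau),\qquad\int_E\sigma\,dx\ge2c_2\tau|E|,
\end{equation}
where $c_2=c_2(n,p)>0$.

If $\beta_k>k/(k+1)$, let $t=\tau^{-1/k}$ and $E=\{(y,z)\in\Om:y\in(0,t)^k,\ t<z_1<2t\}$. Then \eqref{E} follows directly from Lemma \ref{lem:slice}.

If $\beta_k\le k/(k+1)$, let
\[
 E=\big\{(y,z)\in\Om:y\in(0,t(z_1))^k,\ z_1>\tau^{-1/k}\big\},\qquad t(z_1)=\big(\tau z_1^{\beta_k}\big)^{-\frac1{k-\beta_k}}.
\]
For $z_1>\tau^{-1/k}$, we have $t(z_1)\le z_1$ and $(t(z_1)/z_1)^{\beta_k}=\tau\,t(z_1)^k$. So Lemma \ref{lem:slice} gives the second inequality in \eqref{E}. The first holds because
\[
 |E|\ge\tau^{-q_k}\int_{\tau^{-1/k}}^2z_1^{-q_k\beta_k}\,dz_1,
\]
and $q_k\beta_k=1$ when $\beta_k=k/(k+1)$.

By \eqref{E},
\[
 \int_{\{\sigma>c_2\tau\}}\sigma\,dx\ge c_2\tau|E|\ge c_3\tau\Psi_k(\tau).
\]
On the other hand, Theorem \ref{thm:sigma} shows that for $\Theta\ge1$,
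\[
 \int_{\{\sigma>\Theta\tau\}}\sigma\,dx\le C\Theta\tau\Psi_k(\Theta\tau)\le C\Theta^{1-q_k}(1+\log\Theta)\,\tau\Psi_k(\tau).
\]
Since $q_k>1$, we can fix $\Theta=\Theta(n,p)$ so that the last expression is at most $\frac12c_3\tau\Psi_k(\tau)$. Subtracting, we obtain
\[
 \Theta\tau\,|\{\sigma>c_2\tau\}|\ge\int_{\{c_2\tau<\sigma\le\Theta\tau\}}\sigma\,dx\ge\tfrac12c_3\tau\Psi_k(\tau).
\]
Replacing $\tau$ by $\tau/c_2$ gives the lower bound in the theorem. The two remaining assertions follow from it and the definition of $\Psi_k$.
\end{proof}

\end{document}
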